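\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A super cell effective medium that converges exponentially on the real energy axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the effective medium super cell approximation by shifting the cluster momenta and making the width $b$ of the coarse graining patch independent of the cell size $L$. The method allows random hopping and contains the Coherent Potential Approximation (CPA). It has a unique causal solution, with a self energy that is continuous in ${\bf k}$. For an alloy whose site energies have Gaussian fluctuations of any non-zero strength, in any dimension, we prove that the error of the spectral function is $O(b^2+e^{-\kappa L})$ with no energy broadening. This gives $O(L^{-2})$ for the Non Local CPA and exponential convergence for narrow patches. We also prove exponential convergence at real energies at the center of a cluster embedded in an arbitrary causal medium.
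\end{abstract}

\maketitle

The CPA \cite{Soven} replaces a random alloy by a medium with a local self energy, and therefore misses correlated scattering from several sites. The molecular CPA restores this scattering inside a cell but breaks lattice periodicity \cite{MCPA}. The traveling cluster approximation is both causal and periodic, although its equations grow quickly with the cluster \cite{TCA}. The most widely used causal and periodic extension is the Dynamical Cluster Approximation (DCA) \cite{DCA}, known for alloys as the Non Local CPA (NLCPA) \cite{NLCPA}. Moradian derived it in real space as an effective medium super cell approximation (EMSCA), included random hopping inside the cell, and argued that the result is exact for an infinite cell \cite{Moradian}. Later work added off-diagonal disorder in other ways \cite{Terletska} and shifted the cluster momenta to make the self energy continuous \cite{Rowlands}.

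For a cell of side $L$, an expansion in the hybridization gives corrections of order $L^{-2}$ in the DCA and $L^{-1}$ in the molecular CPA \cite{Maier}. Biroli and Kotliar argued that local quantities at the center of a cell converge exponentially at finite temperature, provided that the correlation length is finite \cite{Biroli}. These arguments do not control a spectrum at real energy, where the Green function of a single sample is unbounded. The real energy estimates that we know of rely on strong disorder, localization or one dimensionality \cite{CFS,DKM}, or on Cauchy disorder \cite{Lloyd}. Momentum resolution is a further difficulty. Causal interpolation is still being developed \cite{Pelz}, and a recent benchmark found negative spectral weight both for a periodized embedded cluster and for the interpolated DCA \cite{Zhang}.

In this paper we give a super cell medium that is causal and periodic and converges exponentially at every wave vector, and we prove this at real energies. The proof needs neither weak nor strong disorder and makes no assumption about localization. It also bounds the real energy errors of the NLCPA and of the molecular CPA.

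We consider the tight binding alloy on $\mathbb Z^d$,
\begin{equation}
H=-\sum_{ij}t_{ij}c^\dagger_ic_j+\sum_i(\varepsilon_i+v_i)c^\dagger_ic_i .
\label{H}
\end{equation}
Sites are occupied independently by A or B atoms, with $\varepsilon_i=\pm\delta/2$. The nearest neighbour hopping is $t_{AA}$, $t_{AB}$ or $t_{BB}$, and $t>0$ bounds its modulus. The $v_i$ are independent centered Gaussians of variance $\sigma^2$, independent of the occupations. They may represent frozen thermal displacements, and $\sigma=0$ is the model of Ref.~\cite{Moradian}. We write $z=E+i\eta$ with $\eta>0$, $\im X=(X-X^\dagger)/2i$, and $\langle\cdot\rangle$ for the disorder average. The quantities to be approximated are $\bar G=\langle(z-H)^{-1}\rangle$ and
\begin{equation}
\bar G({\bf k};z)=\sum_{\bf r}e^{-i{\bf k}\cdot{\bf r}}\,\bar G({\bf r},0;z).
\end{equation}

The approximation is constructed as follows. Fix ${\bf k}$ and take a periodic cell of $N_c=L^d$ sites, with cluster momenta ${\bf K}\in(2\pi/L)\mathbb Z^d$. Let $H_{\bf k}$ be Eq.~\ref{H} on this cell with $t_{ij}$ replaced by $t_{ij}e^{-i{\bf k}\cdot{\bf r}_{ij}}$, where ${\bf r}_{ij}$ is the unit vector from $j$ to $i$. We split it as
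\begin{equation}
H_{\bf k}=\epsilon({\bf k}+{\bf K})+V_{\bf k},\qquad
\epsilon({\bf k})=-2t^0\sum_\alpha\cos k_\alpha .
\end{equation}
Here $t^0$ is a fixed reference hopping, and $V_{\bf k}$ contains the site energies and the deviations $\delta t_{ij}=t_{ij}-t^0$. Unlike Ref.~\cite{Moradian}, we keep $\delta t_{ij}$ on the bonds that cross the cell boundary, so averages are translation invariant. For $L=1$ we omit $\delta t$.

Choose $0<b\le2\pi/L$, let $[\cdot]_{\bf q}$ be the average over ${\bf q}\in[-b/2,b/2]^d$, and put $\bar\epsilon_{\bf K}=[\epsilon({\bf k}+{\bf K}+{\bf q})]_{\bf q}$. The medium is described by a hybridization $\Gamma$, diagonal in ${\bf K}$, which is found by the following algorithm.

1- Start from $\Gamma_{\bf K}=0$.

2- Calculate the cell Green function, which is diagonal in ${\bf K}$,
\begin{equation}
g=\langle(z-\bar\epsilon-\Gamma-V_{\bf k})^{-1}\rangle .
\label{g}
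\end{equation}

3- Calculate the self energy
\begin{equation}
\Sigma_{\bf K}=z-\bar\epsilon_{\bf K}-\Gamma_{\bf K}-1/g_{\bf K}.
\label{Sigma}
\end{equation}

4- With $\zeta_{\bf K}=z-\bar\epsilon_{\bf K}-\Sigma_{\bf K}$ and $\xi_{\bf q}=\epsilon({\bf k}+{\bf K}+{\bf q})-\bar\epsilon_{\bf K}$, replace $\Gamma$ by
\begin{equation}
\Gamma'_{\bf K}=\zeta_{\bf K}-\frac{1}{[(\zeta_{\bf K}-\xi_{\bf q})^{-1}]_{\bf q}}
\label{Gamma}
\end{equation}
and return to step 2.

At the fixed point we set $\Sigma_L({\bf k};z)=\Sigma_{{\bf K}=0}$ and
\begin{equation}
G_L({\bf k};z)=\big(z-\epsilon({\bf k})-\Sigma_L({\bf k};z)\big)^{-1}.
\end{equation}

For $b=2\pi/L$, $\delta t=0$ and ${\bf k}$ a cluster momentum, these are the equations of the EMSCA, NLCPA and DCA. For $L=1$, $b=2\pi$ they are the CPA. Letting ${\bf k}$ vary is the idea of Ref.~\cite{Rowlands}. A width $b=2\pi/(mL)$ describes a super cell of side $mL$ filled with copies of one random block of side $L$, and the matrices remain $N_c\times N_c$ for every $m$. The limit $b\to0$ is the twisted super cell used in band unfolding \cite{Unfold}.

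We have two results. In both, $\Omega_R=\{\eta>0,\ |z|<R\}$ with $R\ge1$ arbitrary. The positive constants $C$, $\kappa$, $L_0$ depend only on $d$, $\delta$, $t$, $t^0$, $\sigma$ and $R$, and in particular not on $\eta$. They may change from line to line.

{\em Theorem 1. (a) For all $L$, $b$, ${\bf k}$, $\sigma\ge0$ and $\eta>0$, Eqs.~\ref{g}--\ref{Gamma} have exactly one fixed point with all $\im\Gamma_{\bf K}\le0$, and the algorithm converges to it. The self energy $\Sigma_L$ is analytic in $z$, continuous in ${\bf k}$, and obeys $\im\Sigma_L\le0$. The spectral weight of $G_L$ is non-negative and normalized.

(b) If $\sigma>0$, then for $L\ge L_0$, all $b\le2\pi/L$, all ${\bf k}$ and all $z\in\Omega_R$,}
\begin{equation}
|G_L({\bf k};z)-\bar G({\bf k};z)|\le C(b^2+e^{-\kappa L}).
\label{main}
\end{equation}
{\em The same bound holds for the local error $|g(0,0)-\bar G(0,0)|$.}

{\em Theorem 2. Let $\sigma>0$, and let $Q$ be a cube with outer layer $\partial Q$ and Hamiltonian $H_Q$. Let $\Gamma$ be any matrix on $\partial Q$ with $\im\Gamma\le0$ that is independent of the $v_i$ in $Q$. If $x,y\in Q$ are at distance at least $r$ from $\partial Q$, then for $z\in\Omega_R$}
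\begin{equation}
\big|\langle(z-H_Q-\Gamma)^{-1}(x,y)\rangle-\bar G(x,y)\big|\le Ce^{-\kappa r}.
\label{embed}
\end{equation}

We begin with part (a) of Theorem 1. Suppose that the diagonal matrix $J=\im(z-\Gamma)$ is positive, and call the random inverse in Eq.~\ref{g} $G$. Since $J$ is not random,
\begin{equation}
-\im g=\langle G^\dagger JG\rangle\ge g^\dagger Jg .
\end{equation}
The middle term is positive definite, so $g_{\bf K}\ne0$ and $\im(1/g_{\bf K})\ge J_{\bf K}$. This is the statement $\im\Sigma_{\bf K}\le0$, and hence $\im\zeta_{\bf K}\ge\eta$.

Let $\Pi$ project out the constant functions of ${\bf q}$ on the patch. As $[\xi]_{\bf q}=0$, the Schur complement formula turns Eq.~\ref{Gamma} into
\[
\Gamma'_{\bf K}=\big(\xi,(\zeta_{\bf K}-\Pi\xi\Pi)^{-1}\xi\big).
\]
Therefore $\im\Gamma'_{\bf K}\le0$ and $|\Gamma'_{\bf K}|\le B/\eta$, where $B=(4dt^0)^2$. The map $\Gamma\mapsto\Gamma'$ thus sends the bounded domain
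\[
\{\,\im\Gamma_{\bf K}<\eta/2,\ |\Gamma_{\bf K}|<1+B/\eta\ \text{ for all }{\bf K}\,\}
\]
holomorphically into itself, and its image is at positive distance from the boundary. By the Earle--Hamilton theorem \cite{EH}, such a map has a unique fixed point, which attracts all iterates. Every fixed point with $\im\Gamma\le0$ lies in this domain.

The iterates are analytic and locally bounded in $z$, so their limit is analytic. If ${\bf k}_n\to{\bf k}$, any limit of the corresponding solutions solves the equations at ${\bf k}$, and uniqueness gives continuity. Finally $\Gamma\to0$ and $zg_{\bf K}\to1$ as $z\to i\infty$, so $zG_L\to1$. This proves (a).

For the error bounds we fix the occupations and write $\E$ for the average over the $v_i$ alone. All estimates will be uniform over $z\in\Omega_R$ and over {\em backgrounds}. By a background we mean real site energies $|\varepsilon_i|\le\delta/2$ and Hermitian nearest neighbour hoppings, possibly complex or zero, with $|t_{ij}|\le t$.

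Two elementary facts are used repeatedly. First, for an orthogonal projection $\Pi$ and invertible $X$,
\begin{equation}
\im X\ge\gamma\Pi\quad\Longrightarrow\quad\|\Pi X^{-1}\Pi\|\le1/\gamma ,
\label{block}
\end{equation}
because $\psi=X^{-1}\Pi f$ obeys $\gamma\|\Pi\psi\|^2\le|(\Pi\psi,f)|$. Second, Green functions are bounded and analytic for $\im v_i\le0$. We may therefore shift $v_i\to v_i-i\theta$ at any $n$ sites, as in Ref.~\cite{CFS}. The Gaussian weight of those sites becomes complex, with total modulus
\begin{equation}
\exp(n\theta^2/2\sigma^2).
\label{shift}
\end{equation}

The first step is to show that, after averaging, the inside of a large box is almost invisible from outside. A {\em cell} $X$ will now mean a rectangular block with sides in $[\ell,2\ell)$, where $\ell$ will be fixed independently of $L$. Let $U_j$ be the set of sites within distance $j$ of $X$ in the maximum norm, and call $U=U_{\ell-1}$ the {\em box} of $X$. Let $P$ be the restriction to its outer layer. Write $H^+$ for the Hamiltonian of $U$, and $H^-$ for the same Hamiltonian with all bonds touching $X$ switched off. The scattering matrices
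\begin{equation}
S^\pm=1-2iP(z-H^\pm+iP^\dagger P)^{-1}P^\dagger
\label{S}
\end{equation}
have norm less than one. We call a function {\em passive} if it has the form
\begin{equation}
F(S)={\sf D}+{\sf C}(S\otimes1)\big(1-{\sf A}(S\otimes1)\big)^{-1}{\sf B},
\label{passive}
\end{equation}
where $\left(\begin{smallmatrix}{\sf A}&{\sf B}\\{\sf C}&{\sf D}\end{smallmatrix}\right)$ is a contraction between Hilbert spaces of any dimension. Then $\|F\|\le1$.

{\em Lemma 1. There are numbers $\lambda_\ell>0$, tending to zero as $\ell\to\infty$, such that for every background, every $z\in\Omega_R$ and every passive $F$,}
\begin{equation}
\big\|\E\big(F(S^+)-F(S^-)\big)\big\|\le\lambda_\ell .
\end{equation}

To prove this we may assume $\|{\sf A}\|<1$, by considering $F(rS)$ and letting $r\to1$. Take $\|f\|=1$. The vector $h=F(S^\pm)f$ is determined by the following equations with $u=0$:
\begin{gather}
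(z-H^\pm+iP^\dagger P)\psi=\sqrt2P^\dagger a+u,\nonumber\\
o=a-i\sqrt2P\psi,\nonumber\\
a={\sf A}o+{\sf B}f,\qquad h={\sf C}o+{\sf D}f .
\label{system}
\end{gather}
Eliminating $a$ and $o$ gives
\begin{equation}
(z-H^\pm-\Gamma_{\sf A})\psi=\sqrt2P^\dagger(1-{\sf A})^{-1}{\sf B}f+u,
\label{closed}
\end{equation}
where $\Gamma_{\sf A}=-iP^\dagger(1+{\sf A})(1-{\sf A})^{-1}P$ has $\im\Gamma_{\sf A}\le0$.

We now pass to an augmented space \cite{Mookerjee}, chosen so that each site absorbs. On $L^2(0,\tau)$ let $\hat v=-i\,d/ds$, with zero boundary value at $s=0$. It generates the right shift with outflow at $s=\tau$, and
\[
\im(\phi,\hat v\phi)=-|\phi(\tau)|^2/2 .
\]
Let $p(s)\propto e^{-\sigma^2(s-\tau/2)^2}$ be normalized on $[0,\tau]$, and define the probability density
\begin{equation}
\rho_\tau(v)=\frac1{2\pi}\Big|\int_0^\tau p(s)e^{-ivs}ds\Big|^2 .
\end{equation}
By Plancherel's theorem $(p,e^{-is\hat v}p)=\int\rho_\tau e^{-isv}dv$ for $s\ge0$. Laplace transformation then gives $(p,(z-\hat v)^{-n}p)=\int\rho_\tau(z-v)^{-n}dv$ for every $n$. Without the cutoff to $[0,\tau]$, $\rho_\tau$ would be exactly the Gaussian density $\rho$ of $v_i$. Hence
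\begin{equation}
\|\rho_\tau-\rho\|_{L^1}\le Ce^{-\sigma^2\tau^2/4}\qquad(\tau\ge1).
\label{TV}
\end{equation}

Give each site $x\in U$ its own variable $s_x$. In Eq.~\ref{system} replace $v_x$ by $\hat v_x$, and $f$ by $f\chi$ with $\chi=\prod_xp(s_x)$. Then $(\chi,h^\pm)$ is the average of $F(S^\pm)f$ over independent $v_x$ with density $\rho_\tau$. For large $\eta$ this follows term by term from the expansion of Eq.~\ref{closed} about the site diagonal operator $z-\hat v_x$. It extends to $\eta>0$ by analyticity.

Let $\alpha_x$ be the squared norm of $\psi_x$ on the face $s_x=\tau$, which is the flux absorbed at $x$. The imaginary part of the first line of Eq.~\ref{system} gives
\[
\|o\|^2=\|a\|^2-2\eta\|\psi\|^2-\sum_x\alpha_x+2\im(\psi,u).
\]
Since $\|a\|^2+\|h\|^2\le\|o\|^2+\|f\|^2$, we obtain
\begin{equation}
\|h\|^2+\sum_x\alpha_x\le\|f\|^2+2|(\psi,u)| .
\label{balance}
\end{equation}

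For a set of sites $Y$, with projection $\Pi_Y$, put $T_Y=\sum_{y\in Y}s_y$, so that $0\le T_Y\le|Y|\tau$. Conjugation by $e^{-\gamma T_Y}$ changes $\hat v_y$ into $\hat v_y-i\gamma$ for $y\in Y$ and changes nothing else. By Eq.~\ref{block}, the Green function $\hat G$ of Eq.~\ref{closed} therefore satisfies
\begin{equation}
\|e^{-\gamma T_Y}\Pi_Y\hat G\Pi_Ye^{\gamma T_Y}\|\le1/\gamma .
\label{weight}
\end{equation}
The same holds with a site outside $Y$ removed from the lattice.

Next we show that a site cannot carry amplitude without absorbing. Take the $H^+$ system with $u=0$, and a site $x\in U_{\ell-2}$ with set of neighbours $Y$. Eliminating all other sites gives
\begin{equation}
(Z-\hat v_x)\psi_x=p(s_x)\,\phi,\qquad Z=z-\varepsilon_x-\Delta .
\end{equation}
Here $\Delta=\sum_{y,y'\in Y}t_{xy}\hat G^{(x)}(y,y')t_{y'x}$, and $\hat G^{(x)}$ is the Green function with $x$ removed. The bounded operator $Z$ has $\im Z\ge0$. Neither $Z$ nor $\phi$ involves $s_x$, because $\hat v_x$ does not occur in $\hat G^{(x)}$. The solution is
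\[
\psi_x(s)=-i\int_0^se^{iZ(s-s')}p(s')\,ds'\,\phi .
\]
Consequently $\|\psi_x\|\le\tau\|\phi\|$ and $\alpha_x=\|\beta(Z)\phi\|^2$, where
\begin{equation}
\beta(w)=e^{iw\tau/2}\int_{-\tau/2}^{\tau/2}e^{-iws}p(s+\tau/2)\,ds .
\end{equation}
As $\tau\to\infty$ the integral tends to a non-zero multiple of $e^{-w^2/4\sigma^2}$, uniformly for bounded complex $w$. So for large $\tau$ we have $|\beta(w)|\ge e^{-C\tau}$ on the disc $|w|\le R+\delta/2+2$.

With $\gamma=2dt^2$, Eq.~\ref{weight} gives $\|e^{-\gamma T_Y}\Delta e^{\gamma T_Y}\|\le1$. Cauchy's integral for $1/\beta$ over the circle $|w-z+\varepsilon_x|=2$ then shows that
\[
\|e^{-\gamma T_Y}\beta(Z)^{-1}e^{\gamma T_Y}\|\le2e^{C\tau}.
\]
Undoing the conjugation costs a factor $e^{2d\gamma\tau}$. With a larger $C$ we arrive at
\begin{equation}
\|\psi_x\|^2\le e^{C\tau}\alpha_x .
\label{absorb}
\end{equation}

Let $M_j=\sum_{x\in U_j}\|\psi_x\|^2$. For $1\le j\le\ell-2$ the flux absorbed in $U_j$ must enter through the bonds leaving $U_j$. Taking the imaginary part of the equations on $U_j$ gives
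\[
\sum_{x\in U_j}\alpha_x\le2dt\,(M_{j+1}-M_{j-1}).
\]
With Eq.~\ref{absorb} this implies $M_{j+1}\ge(1+e^{-C\tau})M_{j-1}$. Eqs.~\ref{balance} and \ref{absorb} also give $M_{\ell-2}\le e^{C\tau}$. Thus for $\ell\ge8$,
\begin{equation}
M_1\le\exp(C\tau-\ell e^{-C\tau}).
\end{equation}

The difference $\psi^+-\psi^-$ solves the $H^-$ system with $f=0$ and $u=(H^+-H^-)\psi^+$. This source is supported on $U_1$, and $\|u\|^2\le(2dt)^2M_1$. Eq.~\ref{weight} with $Y=U_1$ and $\gamma=1/(|U_1|\tau)$ bounds the $U_1$ block of $\hat G$ by $e|U_1|\tau$. Eq.~\ref{balance} now yields
\[
\|h^+-h^-\|^2\le2e|U_1|\tau\,(2dt)^2M_1 .
\]
Returning from $\rho_\tau$ to $\rho$ costs at most $2|U|\,\|\rho_\tau-\rho\|_{L^1}$, because $\|F\|\le1$. We may therefore take
\begin{equation}
\lambda_\ell=C\ell^d\Big\{\exp\big(C\tau-\tfrac12\ell e^{-C\tau}\big)+e^{-\sigma^2\tau^2/4}\Big\}.
\end{equation}
The choice $\tau=(\ln\ell)^{2/3}$ makes both terms vanish as $\ell\to\infty$, and Lemma 1 is proved.

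The second step is to show that the small factors from different boxes multiply, even though a wave may visit the boxes repeatedly and in any order. Let $O_X$ be the operation of switching off the bonds touching $X$, and let $D_X=1-O_X$. For a finite system with Green function $G$, put
\begin{equation}
{\cal F}=\prod_{i=1}^nG(x_i,y_i).
\end{equation}

{\em Lemma 2. Suppose that the boxes of $X_1,\dots,X_m$ are disjoint, are joined by no bond, and contain none of the $x_i,y_i$. The system may include a fixed medium with $\im\Gamma\le0$ acting outside the boxes. Then}
\begin{equation}
|\E D_{X_1}\cdots D_{X_m}{\cal F}|\le e^{n/\sigma^2}\lambda_\ell^m .
\end{equation}

We use the realization theorem for the Schur--Agler class \cite{Agler}. Let $F$ be analytic in the entries of square matrices $S_1,\dots,S_m$ of norm less than one. The theorem states that the following two properties are equivalent.

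(i) $\|F\|\le1$ whenever commuting Hilbert space operators are substituted for the entries, with all $\|S_j\|<1$.

(ii) $F$ has the form of Eq.~\ref{passive} with $S=S_1\oplus\dots\oplus S_m$.

Shift $v\to v-i$ at the sites $x_i,y_i$, which costs at most $e^{n/\sigma^2}$ by Eq.~\ref{shift}. Then fix all $v$ outside the boxes. Box $j$ acts on the outside only through the block of its isolated Green function on its outer layer. By Eq.~\ref{S} this block is $-i(1-S_j)(1+S_j)^{-1}$. Its imaginary part is non-positive for any operator valued $S_j$ with $\|S_j\|<1$. By Eq.~\ref{block}, each $G(x_i,y_i)$, regarded as a function of $S_1,\dots,S_m$, then has property (i). So does the product ${\cal F}$, which therefore has property (ii).

Now substitute operators for the entries of $S_2,\dots,S_m$. Closing these loops with contractions leaves a passive function of $S_1$. By Lemma 1,
\[
\lambda_\ell^{-1}\,\E\big({\cal F}(S_1^+,S_2,\dots)-{\cal F}(S_1^-,S_2,\dots)\big)
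\]
has property (i) as a function of $S_2,\dots,S_m$, where the average is over the first box. The boxes are independent, so $m$ repetitions prove Lemma 2.

The third step is an expansion in cells. The system is either the cube $Q$ with its medium, or a periodic super cell with $L\ge4\ell$ and no medium. Tile it by a rectangular grid of cells. The at most $2n$ cells containing the $x_i,y_i$ are called {\em roots}. In the periodic case all other cells are called {\em free}. In $Q$, a non-root cell is free if its box lies in $Q\setminus\partial Q$.

Expand $1=\prod_X(D_X+O_X)$ over the free cells. Group the terms by the set ${\cal A}$ of cells that carry $D_X$ and are connected to a root through such cells by common faces. Summing over the remaining choices gives the exact identity
\begin{equation}
{\cal F}=\sum_{\cal A}{\cal F}_{\cal A},\qquad
{\cal F}_{\cal A}=\prod_{X\in{\cal A}}D_X\prod_{X\in\partial{\cal A}}O_X\,{\cal F}.
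\label{expansion}
\end{equation}
Here $\partial{\cal A}$ consists of the other free cells that share a face with ${\cal A}$ or with a root.

A set with $|{\cal A}|=m$ is determined by at most $2d(m+2n)$ yes or no answers as we explore outward from the roots. There are therefore at most $4^{d(m+2n)}$ such sets. Given ${\cal A}$, discard the at most $2n3^d$ cells that touch a root, corners included. From the rest, choose greedily at least $m/5^d-2n$ cells whose grid distances in the maximum norm are all at least three. Their boxes satisfy the conditions of Lemma 2. Expanding the other factors $D_X$ gives at most $2^m$ terms, each with an allowed background. For $\lambda_\ell\le1$ it follows that
\begin{equation}
|\E{\cal F}_{\cal A}|\le2^me^{n/\sigma^2}\lambda_\ell^{m/5^d-2n}.
\label{small}
\end{equation}
We now fix $\ell$ once and for all, so large that
\begin{equation}
2\cdot4^de^{1/2}\,\lambda_\ell^{1/(2\cdot5^d)}\le1/2 .
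\label{ell}
\end{equation}

Theorem 2 follows by taking $n=1$ and comparing two media on $\partial Q$. For bounded $r$ it suffices to use $|\E G(x,y)|\le e^{1/\sigma^2}$, which comes from Eqs.~\ref{block} and \ref{shift}. For larger $r$, suppose that ${\cal A}$ and the roots are completely surrounded by $\partial{\cal A}$. They are then disconnected from $\partial Q$, and ${\cal F}_{\cal A}$ is the same for both media. Every other set has $m\ge r/\ell-C$. By Eqs.~\ref{small} and \ref{ell}, these sets contribute at most $C2^{-r/\ell}$.

The exact lattice is itself such a medium. Indeed, if we fix the variables outside $Q$ and eliminate those sites, we obtain a matrix on $\partial Q$ with $\im\Gamma\le0$. Averaging over the fixed variables proves Eq.~\ref{embed}.

In the periodic case we need one more bound. The term ${\cal F}_{\cal A}$ involves only the sites in ${\cal A}$ and the roots, at most $(2\ell)^d(m+2n)$ in number. Shift all of them by $-i\theta$ with $\theta^2=2\sigma^2/(2\ell)^d$, at a cost $e^{m+2n}$. Choose $\mu>0$ with $2dt(e^\mu-1)\le\theta/2$. Conjugation by $e^{\mu|\cdot-y|}$, where $|\cdot|$ is the graph distance, changes the Hamiltonian by at most $\theta/2$. Hence $|G(x,y)|\le(2/\theta)e^{-\mu|x-y|}$ \cite{CT}, and
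\begin{equation}
|\E{\cal F}_{\cal A}|\le2^me^{m+2n}(2/\theta)^ne^{-\mu\sum_i|x_i-y_i|}.
\end{equation}
Take the geometric mean of this bound and Eq.~\ref{small}, and sum over ${\cal A}$ using Eq.~\ref{ell}. The result, uniform in $L$, $n$ and $z\in\Omega_R$, is
\begin{equation}
\Big|\E\prod_{i=1}^nG(x_i,y_i)\Big|\le C^ne^{-\kappa\sum_i|x_i-y_i|}.
\label{multi}
\end{equation}

We can now prove part (b) of Theorem 1. Write $G=(z-H_{\bf k})^{-1}$ and $g^0=\langle G\rangle$. Take a cube $Q$ of side $L-1$ around the origin of the super cell. In $Q$ the phases of $H_{\bf k}$ can be gauged away, the disorder has the same law as on the infinite lattice, and the rest of the cell acts as a causal medium. Theorem 2 therefore gives
\begin{equation}
|g^0({\bf r},0)-e^{-i{\bf k}\cdot{\bf r}}\bar G({\bf r},0)|\le Ce^{-\kappa L}
\end{equation}
for $\max_\alpha|r_\alpha|\le L/4$. Eq.~\ref{multi} with $n=1$ bounds $g^0({\bf r},0)$ for the other ${\bf r}$. On letting $L\to\infty$, it bounds $\bar G({\bf r},0)$ as well. Summing over ${\bf r}$ and decreasing $\kappa$, we find
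\begin{equation}
|g^0_{{\bf K}=0}-\bar G({\bf k};z)|\le Ce^{-\kappa L}.
\label{twist}
\end{equation}

It remains to include the self consistent medium, which acts on every site of the cell. Translation invariant matrices on the cell form a commutative Banach algebra with norm $\|W\|_1=\sum_{\bf r}|W({\bf r},0)|$, and $|W_{\bf K}|\le\|W\|_1$. Eq.~\ref{g} can be written
\begin{equation}
g=\langle(z-H_{\bf k}-W)^{-1}\rangle,\qquad W=\bar\epsilon-\epsilon+\Gamma ,
\end{equation}
with $\epsilon=\epsilon({\bf k}+{\bf K})$. The cosine form of the band gives $\|\bar\epsilon-\epsilon\|_1\le Cb^2$ and $\|\xi_{\bf q}\|_1\le Cb$.

By Eq.~\ref{multi} there is a constant $M\ge1$, independent of $L$ and $\eta$, such that
\begin{equation}
\|\langle G(WG)^n\rangle\|_1\le M^{n+1}\|W\|_1^n .
\end{equation}
Fix $W$ with $\im W\le0$ and $\|W\|_1\le1/(2M)$. The series $\sum_n\langle G(WG)^n\rangle$ converges uniformly on $\Omega_R$. It equals $g$ when $\eta>\|W\|_1$, and hence on all of $\Omega_R$ by analyticity. Thus
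\begin{equation}
\|g\|_1\le2M,\qquad\|g-g^0\|_1\le2M^2\|W\|_1 .
\label{Lip}
\end{equation}

Suppose that an iterate has $\im\Gamma\le0$ and $\|\Gamma\|_1\le1/(4M)$. For $L\ge L_0$ the width $b$ is small, so Eq.~\ref{Lip} applies. Then $\nu=\zeta^{-1}=g(1+g\Gamma)^{-1}$ has $\|\nu\|_1\le4M$. Using $[\xi_{\bf q}]_{\bf q}=0$, Eq.~\ref{Gamma} becomes
\begin{equation}
\Gamma'=\nu\,\big[\xi_{\bf q}^2(1-\nu\xi_{\bf q})^{-1}\big]_{\bf q}\,\big[(1-\nu\xi_{\bf q})^{-1}\big]_{\bf q}^{-1}.
\end{equation}
For large $L_0$ we have $\|\nu\xi_{\bf q}\|_1\le1/4$, and so
\[
\|\Gamma'\|_1\le8M\max_{\bf q}\|\xi_{\bf q}\|_1^2\le Cb^2\le1/(4M).
\]
By induction from $\Gamma=0$, all iterates obey this bound. By part (a), so does the fixed point, and therefore $\|W\|_1\le Cb^2$.

Eq.~\ref{Sigma} gives $G_L=g_{\bf K}/(1+g_{\bf K}W_{\bf K})$ at ${\bf K}=0$. Together with Eqs.~\ref{twist} and \ref{Lip}, this proves Eq.~\ref{main}. The local bound follows from Eq.~\ref{Lip} and the estimate on $g^0(0,0)$. The proof of Theorem 1 is complete.

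As an application we compare three choices of medium. The functions in Theorem 1(b) are bounded and analytic in $\Omega_R$. Their boundary values exist for almost every $E\in(-R,R)$ and obey the same bounds, which therefore apply to the unbroadened spectral function and density of states.

First, $b=2\pi/L$ shows that the NLCPA, and hence the EMSCA without hopping disorder, has an error $O(L^{-2})$ in the density of states and in the spectral function at the cluster momenta. This establishes at real energies, as an upper bound, the order found in Ref.~\cite{Maier}.

Second, take
\begin{equation}
b=\frac{2\pi}{L\,2^{L-1}} .
\end{equation}
The method is then the CPA at $L=1$, is causal and periodic at every $L$, and has error $Ce^{-\kappa L}$ at every ${\bf k}$, random hopping included. An accuracy $\vartheta$ is guaranteed with $N_c=O(\ln^d(1/\vartheta))$ sites, whereas an $L^{-2}$ law requires $N_c\sim\vartheta^{-d/2}$. With this choice the coupling to the medium fades exponentially as the cell grows.

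Third, Theorem 2 covers media whose coupling remains of order one. It applies to the molecular CPA with diagonal disorder, whose hybridization is causal and lies on the surface of the cell \cite{MCPA}, and to a cluster embedded in the CPA medium. The central density of states converges exponentially in both. For these alloys the behaviour proposed in Ref.~\cite{Biroli} thus holds at real energies, with no hypothesis on a correlation length.

The error bounds require $\sigma>0$, although $\sigma$ may be arbitrarily small. We make no real energy claim for the pure binary alloy, whose density of states can fail to be a bounded function already in one dimension \cite{ST}. The constants that the proof provides are very poor at small $\sigma$, so the theorems give the asymptotic law and not a practical cell size.

In summary, we have generalized the EMSCA to a family of causal, lattice periodic media with a unique solution and a continuous self energy, for both site and hopping disorder. In the presence of Gaussian site fluctuations, its error at real energies is $O(b^2+e^{-\kappa L})$ in every dimension and at every disorder strength. Narrowing the patch turns the algebraic error bound of the NLCPA into an exponential one without enlarging the cluster problem.

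\end{document}
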